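\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand\rhat{\hat r}
\newcommand\up[1]{^{(#1)}}
\newcommand\F{\mathbb{F}}

\title{Short proofs of three theorems on size Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon, Fox, and Wigderson proved that the size Ramsey number of $K_{s,t}$ is $\Omega(s^{2-s/t}t2^s)$ for all $s\le t$, and they found the order of the size Ramsey numbers of large books and starbursts. We give short, self-contained proofs of all three results. The bound for $K_{s,t}$ becomes a single first-moment computation, which also gives the asymptotic value $(e/2+o(1))s^2t2^s$ when $s$ and $t/(s\log s)$ tend to infinity. The proof for books needs no regularity lemma, and the proof for starbursts needs no random graph.
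\end{abstract}

\section{Introduction}

A graph $G$ is \emph{Ramsey for} a graph $H$ if, however the edges of $G$ are colored red and blue, some copy of $H$ receives only one color. The \emph{size Ramsey number} $\rhat(H)$ is the least number of edges that such a $G$ can have. Erd\H os, Faudree, Rousseau, and Schelp \cite{EFRS}, who defined this parameter, asked for its order of magnitude for complete bipartite graphs, books, and starbursts. Conlon, Fox, and Wigderson \cite{CFW} proved one main theorem about each family. Our purpose is to give simpler proofs of these theorems.

For complete bipartite graphs with $s\le t$, the classical bounds are $\rhat(K_{s,t})=O(s^2t2^s)$, from \cite{EFRS}, and $\rhat(K_{s,t})=\Omega(st2^s)$, by an argument of Erd\H os and Rousseau \cite{ER}. Pikhurko \cite{P} found the asymptotics for fixed $s$ and $t\to\infty$. The first theorem of \cite{CFW} matches the upper bound as soon as $t=\Omega(s\log s)$.

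\begin{thm}[\cite{CFW}]\label{thm:kst}
If $s\le t$, then $\rhat(K_{s,t})=\Omega(s^{2-s/t}t2^s)$.
\end{thm}

Our proof is efficient enough to give the leading constant in nearly the same range. To our knowledge, the next formula was previously known only through \cite{P}, with no explicit bound on how large $t$ must be.

\begin{thm}\label{thm:sharp}
If $s\to\infty$ and $t/(s\log s)\to\infty$, then $\rhat(K_{s,t})=(e/2+o(1))s^2t2^s$.
\end{thm}

The \emph{book} $B_n\up k$ consists of a $k$-clique, the \emph{spine}, and $n$ further vertices, the \emph{pages}, each joined to the whole spine. For large $n$, the bounds of \cite{EFRS} place its size Ramsey number between $\Omega(k^2n^2)$ and $O(16^kn^2)$. The correct order was found using the regularity methods of \cite{C,CFWbooks}.

\begin{thm}[\cite{CFW}]\label{thm:books}
If $k\ge2$ and $n$ is large in terms of $k$, then $\rhat(B_n\up k)=\Theta(k2^kn^2)$.
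\end{thm}

The \emph{starburst} $S_n\up k$ is a $k$-clique with $n$ leaves attached to each of its vertices. Here the bounds stated in \cite{EFRS} are $\Omega(k^3n^2)$ and $O(k^4n^2)$. The gap was closed with the help of Tur\'an's theorem for random graphs.

\begin{thm}[\cite{CFW}]\label{thm:star}
If $k\ge2$ and $n$ is large in terms of $k$, then $\rhat(S_n\up k)=\Theta(k^3n^2)$.
\end{thm}

For Theorem~\ref{thm:kst}, each vertex splits its edges to vertices of higher degree evenly between the colors. A vertex then contributes to the first moment at most in proportion to the number of edges it colors. This removes the dyadic partition, the optimizations, and the separate treatment of low-degree vertices in \cite{CFW}. For the upper bound in Theorem~\ref{thm:books}, a greedy construction adapted from Fox, He, and Wigderson \cite{FHW} replaces the regularity and counting lemmas. For the upper bound in Theorem~\ref{thm:star}, we use an explicit graph on an affine plane and one variance computation. The lower bounds in these last two theorems use the colorings of \cite{CFW}, and there we only shorten the analysis. Further attributions accompany the proofs.

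Sections~\ref{sec:kst}, \ref{sec:books}, and~\ref{sec:star} treat the three families and can be read independently. Besides elementary inequalities, we use only the Chernoff bound, Tur\'an's theorem, Bertrand's postulate, and the Erd\H os--Szekeres bound, by which every two-colored clique of order $4^k$ contains a monochromatic $K_k$. All implicit constants are absolute. We often use the fact that in a graph with at most $q$ edges, the $i$th largest degree is at most $2q/i$.

\section{Complete bipartite graphs}\label{sec:kst}

We start with the known upper bound, since its proof shows what a good coloring should look like.

\begin{prop}[\cite{EFRS}]\label{prop:ub}
As $s\to\infty$, we have $\rhat(K_{s,t})\le(e/2+o(1))s^2t2^s$ uniformly in $t\ge s$.
\end{prop}

\begin{proof}
Let $h=\lceil s^2/4\rceil$ and $N=\lceil t\binom{2h}s/\binom hs\rceil=(e+o(1))t2^s$. In any coloring of $K_{2h,N}$, each vertex on the side of order $N$ is, by convexity, the center of at least $2\binom hs$ monochromatic stars with $s$ leaves. There are $2\binom{2h}s$ choices of a color and a set of leaves, so $t$ of these stars agree in both. Hence $\rhat(K_{s,t})\le 2hN$.
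\end{proof}

The convexity step is tight when every vertex on the large side sees both colors equally often. This observation led the authors of \cite{CFW} to a hypergeometric coloring, in which the vertices are sorted by degree and each vertex bisects each of several fixed dyadic intervals. We instead let each vertex bisect \emph{its own set of earlier neighbors}. The resulting estimate is a counterpart of a step in Pikhurko's linear programming argument for fixed $s$ \cite{P}, where a vertex is also charged in proportion to its degree. Counting copies of $K_{s,t}$ along the degree order goes back to \cite{ER}.

Here is the coloring. Given $G$, discard its isolated vertices and list the others as $v_1,v_2,\dots$ in non-increasing order of degree. Say that an edge is \emph{owned} by its later endpoint, and let $b(v)$ be the number of edges owned by $v$. Independently of the other vertices, $v$ shuffles a deck of $\lceil b(v)/2\rceil$ red and $\lceil b(v)/2\rceil$ blue cards and deals one card to each edge it owns. We call the result the \emph{balanced coloring} of $G$.

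If $v$ owns $b\ge1$ edges and $h=\lceil b/2\rceil$, then any given $r\le h$ of them are all red with probability
\begin{equation}\label{eq:cards}
\prod_{j=0}^{r-1}\frac{h-j}{2h-j}=2^{-r}\prod_{j=1}^{r-1}\left(1-\frac{j}{2h-j}\right)\le 2^{-r}e^{-\binom r2/b},
\end{equation}
because $2h-j\le b$ for $j\ge1$. For $r>h$ the probability is zero, so the bound still holds.

\begin{lem}\label{lem:moment}
Let $2\le s\le t$ and let $G$ have at most $q$ edges. Put $a=e\binom s2$ and $M=q/a+\sqrt{2q}$. In the balanced coloring of $G$, the expected number of monochromatic copies of $K_{s,t}$ is at most
\[
4q\,(8s)^s\,\frac{(2^{-s}M)^t}{t!}.
\]
\end{lem}

\begin{proof}
Fix an $s$-set $S$, with last vertex $v_i$. Give each common neighbor $v$ of $S$ the weight
\[
w(v)=\begin{cases}1&\text{if $v$ precedes $v_i$,}\\ e^{-\binom s2/b(v)}&\text{if $v$ follows $v_i$,}\end{cases}
\]
and let $W$ be the total weight. Let $T$ be a set of $t$ common neighbors of $S$, and group the edges between $S$ and $T$ by owner. The groups are colored independently, and a vertex of $T$ that follows $v_i$ owns all $s$ of its edges to $S$. By \eqref{eq:cards}, all $st$ edges are red with probability at most $2^{-st}\prod_{v\in T}w(v)$. The sum of this over $T$ is at most $(2^{-s}W)^t/t!$.

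We bound $W$ in two ways. First,
\[
W\le\deg(v_i)\le 2q/i\le (2a/i)M.
\]
Second, at most $\min\{i,2q/i\}\le\sqrt{2q}$ common neighbors precede $v_i$. The others have $w(v)\le b(v)/a$, since $e^{-x}\le 1/(ex)$ for $x>0$. As $\sum_v b(v)\le q$, we get $W\le M$.

Using the first bound $s$ times and the second $t-s$ times gives $W^t\le(2a/i)^sM^t$. At most $\binom is\le(ei/s)^s$ sets $S$ end at $v_i$, and the powers of $i$ cancel:
\[
(ei/s)^s(2a/i)^s=\bigl(e^2(s-1)\bigr)^s\le(8s)^s.
\]
It remains to sum over the two colors and the at most $2q$ values of $i$.
\end{proof}

Substituting a value for $q$ now gives Theorem~\ref{thm:kst}, in the following explicit form.

\begin{thm}
If $1\le s\le t$, then $\rhat(K_{s,t})\ge s^{2-s/t}t2^s/5000$.
\end{thm}

\begin{proof}
For $s\le9$ we have $s2^s<5000$, so the trivial bound $\rhat(K_{s,t})\ge st$ suffices. Let $s\ge10$, and put $y=s^{-s/t}t2^s$ and $q=s^2y/5000$. Since $a\ge s^2$ and $y\ge2^s\ge10s^2$,
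\[
M\le\frac{y}{5000}+\frac{y}{\sqrt{25000}}\le\frac y{150}.
\]
Also $4q\le t^32^t\le6^t$ and $t!\ge(t/e)^t$. The expectation in Lemma~\ref{lem:moment} is therefore at most
\[
6^t(8s)^s\left(\frac e{150}\right)^ts^{-s}\le\left(\frac{48e}{150}\right)^t<1.
\]
So no graph with at most $q$ edges is Ramsey for $K_{s,t}$.
\end{proof}

For the sharp constant, we apply the same lemma to a smaller complete bipartite graph.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Proposition~\ref{prop:ub}, only the lower bound is needed. Fix $0<\varepsilon<1/3$, let $q=(1-3\varepsilon)at2^s$, and let $r=\lceil\varepsilon t\rceil$. Since $2^{-s}\sqrt{2q}=O(\sqrt t)$, we eventually have $2^{-s}M\le(1-2\varepsilon)t$, as well as $r\ge s$. A monochromatic $K_{s,t}$ contains at least $\binom tr\ge((1-\varepsilon)t)^r/r!$ monochromatic copies of $K_{s,r}$. By Lemma~\ref{lem:moment} and Markov's inequality, the balanced coloring of a graph with at most $q$ edges thus contains a monochromatic $K_{s,t}$ with probability at most
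\[
4q(8s)^s\left(\frac{1-2\varepsilon}{1-\varepsilon}\right)^r\le\exp\bigl(O(s\log s+\log t)-\varepsilon^2t\bigr)=o(1).
\]
Since $a=(e/2+o(1))s^2$ and $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\section{Book graphs}\label{sec:books}

Theorem~\ref{thm:books} is the combination of Theorems~\ref{thm:books-lb} and~\ref{thm:books-ub} below.

\subsection{The lower bound}

Up to the choice of constants, the coloring in this subsection is that of \cite{CFW}. We use the Chernoff bound in the form that a sum of independent indicator variables with mean at most $0.9n$ reaches $n$ with probability at most $e^{-n/200}$.

\begin{thm}\label{thm:books-lb}
If $k\ge2$ and $n$ is large in terms of $k$, then $\rhat(B_n\up k)\ge k2^kn^2/400$.
\end{thm}

\begin{proof}
Put $\ell=\lfloor k/2\rfloor$ and $m=\lceil n/8\rceil$. Let $G$ have no isolated vertices and at most $k2^kn^2/400\le\ell2^{k-1}m^2$ edges. Going through the vertices in non-increasing order of degree, form \emph{blocks} $V_0,\dots,V_{\ell-1}$ of $m$ vertices each (or fewer, if the vertices run out), and let $U=V_\ell$ be the rest. Set $p_i=\frac12(i/\ell)^{1/k}$, so that $p_0=0$ and $\frac14\le p_1\le\dots\le p_\ell=\frac12$. For $i\ge1$, the degrees in $V_i$ are at most $2^k\ell m/i$. Hence
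\begin{equation}\label{eq:deg}
p_i^k\deg(v)\le m\qquad\text{for all $0\le i\le\ell$ and $v\in V_i$.}
\end{equation}
Color edges inside a block red and edges between blocks blue. For $0\le i\le\ell$, independently color each edge from $V_i$ to $U$ red with probability $p_i$ and blue otherwise.

Fix a $k$-set $Q$. By \eqref{eq:deg}, applied to the last vertex of $Q$, the expected number of common red neighbors of $Q$ in $U$ is at most $m$. Outside $U$, there are at most $m$ if $Q$ meets a block, and otherwise at most $\ell m2^{-k}\le m$ in expectation.

The set $Q$ can be a blue clique only if it has at most one vertex in each block, and so at least $\ell$ vertices in $U$. For such $Q$, the expected number of common blue neighbors outside $U$ is at most $m+\ell m(3/4)^\ell\le3m$. In $U$ there are at most $2^km$ candidates, by \eqref{eq:deg}. Since $1\le2-x\le1/x$ for $0<x\le1$, the expected number of common blue neighbors in $U$ is at most
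\[
2^km\cdot2^{-k}\prod_{i=0}^{\ell}(2-2p_i)\le2m\prod_{i=1}^\ell\frac1{2p_i}=2m\left(\frac{\ell^\ell}{\ell!}\right)^{1/k}\le2m\sqrt e\le4m.
\]
In both colors, then, the number of pages on a possible spine is a sum of independent indicators with mean at most $7m\le0.9n$. There are at most $(k2^kn^2)^k$ sets $Q$, so for large $n$ the Chernoff and union bounds give a coloring with no monochromatic $B_n\up k$.
\end{proof}

\subsection{The upper bound}

As in \cite{CFW}, the host graph is a larger book. Following Conlon \cite{C}, we look in its spine for $k$ red sets joined to one another in blue. In \cite{C,CFWbooks,CFW} these sets are only dense and regular in the relevant colors. We find actual cliques, by running the greedy embedding of Fox, He, and Wigderson \cite[Section 2]{FHW} in both colors at once. A vertex \emph{extends} a monochromatic clique if it is joined to all of the clique in the clique's color.

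\begin{lem}\label{lem:cliques}
Let $k,t\ge2$, $t_0=t(2k)^{2k-1}$, and $n\ge2^{t_0}$. Every two-coloring of $K_{4kn}$ with no monochromatic $B_n\up k$ contains $k$ disjoint $t$-cliques of one color such that all edges between them have the other color.
\end{lem}

\begin{proof}
Let $t_j=t_0/(2k)^j$. For $j=0,1,\dots,2k-1$, we find disjoint monochromatic $t_j$-cliques $C_1,\dots,C_j$ such that every edge from $C_i$ to a later clique has the color opposite to that of $C_i$. When $j=2k-1$, some $k$ of the cliques share a color, and the lemma follows.

There is nothing to do for $j=0$. Suppose we have $C_1,\dots,C_j$ with $j\le2k-2$. Cut each $C_i$ into $2t_{j+1}$ pieces of order $k$. Each piece is extended by fewer than $n$ vertices, so fewer than $2n$ vertices extend half or more of the pieces of $C_i$. Discard these vertices for every $i$. Note that
\[
jt_j+2t_{j+1}\le(j+1)t_j\le t_0\le\log_2n.
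\]
Thus at least $4kn-2jn-jt_j\ge n$ vertices outside the cliques remain, and each sends at least $t_{j+1}$ edges of the opposite color to every $C_i$. At least $n2^{-jt_j}\ge4^{t_{j+1}}$ of them have the same red neighborhood in $C_1\cup\dots\cup C_j$, and among these is a monochromatic $t_{j+1}$-clique $C_{j+1}$. To complete the step, shrink each earlier $C_i$ to $t_{j+1}$ vertices that are joined to all of $C_{j+1}$ in the color opposite to that of $C_i$.
\end{proof}

We also need a weak form of an inequality of Conlon \cite[Lemma 8]{C}. The sharp version has $2^{1-k}$ on the right, and giving up the factor of $2$ makes the proof very short.

\begin{lem}\label{lem:ineq}
If $x_1,\dots,x_k\in[0,1]$, then $\prod_i(1-x_i)+\frac1k\sum_ix_i^k\ge2^{-k}$.
\end{lem}

\begin{proof}
With $z_i=(2x_i)^k/k$, the claim is that $\prod_i(2-2x_i)\ge1-\sum_iz_i$, so we may assume that every $z_i\le1$. Bernoulli's inequality gives $z_i\ge2x_i-1$. Hence $\prod_i(2-2x_i)\ge\prod_i(1-z_i)\ge1-\sum_iz_i$.
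\end{proof}

The two lemmas are combined by the averaging argument of \cite{C,CFWbooks}.

\begin{thm}\label{thm:books-ub}
There is a constant $C$ such that $\rhat(B_n\up k)\le20k2^kn^2$ whenever $k\ge2$ and $n\ge2^{k^{Ck}}$.
\end{thm}

\begin{proof}
Let $G$ be the book with a spine of order $4kn$ and $2^{k+2}n$ pages. It has at most $8k^2n^2+16k2^kn^2\le20k2^kn^2$ edges. Suppose it is colored with no monochromatic $B_n\up k$. By Lemma~\ref{lem:cliques} with $t=k^22^k$, we may assume that its spine contains disjoint red $t$-cliques $C_1,\dots,C_k$ with only blue edges between them.

Form a blue $k$-clique $Q$ by choosing a random vertex from each $C_i$, and a red $k$-clique $Q'$ by choosing a random $k$-subset of a random $C_i$, with all choices uniform and independent. Let $v$ be a page of $G$, and let $x_i$ be the fraction of its edges to $C_i$ that are red. Since $k$ independent samples from $C_i$ contain a repetition with probability at most $\binom k2/t\le2^{-k-1}$, Lemma~\ref{lem:ineq} gives
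\[
\Pr(v\text{ extends }Q)+\Pr(v\text{ extends }Q')\ge\prod_i(1-x_i)+\frac1k\sum_ix_i^k-2^{-k-1}\ge2^{-k-1}.
\]
Summing over the pages, the expected numbers of extensions of $Q$ and $Q'$ add up to at least $2n$. So some monochromatic $k$-clique has $n$ extensions, a contradiction.
\end{proof}

\section{Starburst graphs}\label{sec:star}

\subsection{The lower bound}

The lower bound in Theorem~\ref{thm:star} was stated in \cite{EFRS} and proved in \cite{CFW}. A cruder version of the latter argument is enough.

\begin{prop}
If $k\ge2$ and $n\ge1$, then $\rhat(S_n\up k)\ge k^3n^2/32$.
\end{prop}

\begin{proof}
Let $G$ have fewer than $k^3n^2/32$ edges. If $k=2$, then fewer than $n$ vertices have degree at least $n$. Color the edges among them red and all others blue. The central edge of any $S_n\up2$ is red, but the red edges span too few vertices to contain the whole copy.

If $k\ge3$, let $\ell=\lfloor(k-1)/2\rfloor\ge k/4$. Fewer than $\ell kn$ vertices have degree at least $\ell n$, and we split them into $\ell$ parts of order at most $kn$. Split the other vertices into $\ell$ parts so as to minimize the number of edges inside parts. Each of these vertices then has fewer than $n$ neighbors in its own part, since otherwise it could be moved to a better one. Color edges inside parts red and all others blue. The blue graph has no $K_k$, as $2\ell<k$. Each red component has too few vertices or too small a maximum degree to contain $S_n\up k$.
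\end{proof}

\subsection{The upper bound}

The host graph in \cite{CFW} is a binomial random graph, and a variant using a random union of cliques is sketched there. We keep from \cite{CFW} the order and density of the host and the plan of sorting vertices by their degrees in the two colors, but we take the cliques to be lines.

For a prime $p$, select $d$ of the $p+1$ directions in the plane $\F_p^2$. Let $G_{p,d}$ be the graph on $\F_p^2$ in which two points are adjacent if the line through them has a selected direction. This classical graph (see, e.g., \cite{KS}) is $d(p-1)$-regular, and each selected direction partitions it into $p$ cliques. We need the following standard mixing property.

\begin{lem}\label{lem:mix}
For any $L\subseteq\F_p^2$ and $\lambda>0$, at most $p^2|L|/\lambda^2$ vertices of $G_{p,d}$ have more than $d|L|/p+\lambda$ neighbors in $L$.
\end{lem}

\begin{proof}
Choose a point $v$ uniformly at random. For each direction $\theta$, let $X_\theta$ count the points of $L$ on the line through $v$ in direction $\theta$. These variables have mean $|L|/p$, and they are pairwise independent because non-parallel lines meet exactly once. Their sum over all $p+1$ directions is $|L|+p\mathbf 1_{v\in L}$, so their variances add up to at most $|L|$. The sum over the selected directions therefore has mean $d|L|/p$ and variance at most $|L|$. It is at least the number of neighbors of $v$ in $L$, so Chebyshev's inequality gives the result.
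\end{proof}

We can now finish the proof of Theorem~\ref{thm:star}.

\begin{thm}\label{thm:star-ub}
If $k\ge2$ and $n\ge10^6k^616^k$, then $\rhat(S_n\up k)\le5000k^3n^2$.
\end{thm}

\begin{proof}
Choose a prime $p$ with $7k\sqrt n\le p\le14k\sqrt n$, and note that $p\ge7000k^44^k$. Let $d=\lfloor p/(4k)\rfloor\ge p/(5k)$. Then $G_{p,d}$ has at most $p^4/(8k)\le5000k^3n^2$ edges, and its degrees are at least $4kn$. Suppose it is colored with no monochromatic $S_n\up k$.

By symmetry, we may assume that the set $W$ of vertices with red degree at least $2kn$ has $|W|\ge p^2/2$. There is no red $K_k$ in $W$, since leaves could be attached to it greedily. Let $W_0$ consist of the vertices of $W$ with blue degree less than $2n$, and let $W_1=W\setminus W_0$. We reach a contradiction by showing that both sets have fewer than $p^2/4$ elements.

There are at most $n|W_0|$ blue edges inside $W_0$. So, for some selected direction, the blue edges in that direction form a graph on $W_0$ of average degree at most $2n/d\le10kn/p$. By Tur\'an's theorem, this graph has an independent set of order at least $|W_0|/(1+10kn/p)$. That set meets each of the $p$ lines in this direction in a red clique, and so in fewer than $k$ points. Hence $|W_0|\le kp+10k^2n\le kp+\frac{10}{49}p^2<p^2/4$.

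For each $u\in W_1$, fix a set $L(u)$ of $2n$ blue neighbors. Say that distinct $u,v\in W_1$ \emph{conflict} if $|L(u)\cap L(v)|>n/k$. In that case $v$ has more than $n/k$ neighbors in $L(u)$. By Lemma~\ref{lem:mix} with $\lambda=n/(2k)$, each $u$ conflicts with at most $8k^2p^2/n\le1568k^4$ vertices.

Suppose that a line in a selected direction contains $1600k^44^k$ points of $W_1$. Greedily choose $4^k$ of them with no conflicts. These contain a monochromatic $K_k$, which must be blue. For each vertex $u$ of this clique, at least $2n-(k-1)n/k-k\ge n$ points of $L(u)$ lie neither in the clique nor in the set $L(v)$ of another of its vertices. This gives a blue $S_n\up k$, so there is no such line. Summing over the lines in one selected direction, $|W_1|<1600k^44^kp<p^2/4$.
\end{proof}

\section{Concluding remarks}

Conlon, Fox, and Wigderson conjecture that $\rhat(K_{s,t})=\Theta(s^2t2^s)$ for all $s\le t$, and our argument does not settle this. The loss of $s^{s/t}$ comes entirely from the factor $(8s)^s$ in Lemma~\ref{lem:moment}, which is roughly the number of $s$-sets among the $s^2$ vertices of largest degree.

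They also ask how large $n$ must be in Theorem~\ref{thm:books}. Their upper bound has the better constant $8$ in place of $20$, but it requires $n$ of tower type in $k$, and they suggest that a tower of constant height might suffice. Theorem~\ref{thm:books-ub} confirms this with $n\ge2^{k^{O(k)}}$. We do not know whether a single exponential is enough. For starbursts, Theorem~\ref{thm:star-ub} gives a full proof in the range $n\ge2^{O(k)}$, for which an argument is outlined in \cite{CFW}.

\end{document}
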